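\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\title{Counting bi-eulerian embeddings, and the asymptotic\\
genus distribution of graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellingham and Ellis-Monaghan studied when an euler circuit, or more generally a
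directed circuit decomposition of an eulerian digraph, can be completed to an
orientable embedding by one or two further faces. We determine asymptotically
how many completions there are with each number of further faces, in a range
that includes the maximum genus and almost all embeddings. The result holds for
digraphs with comparable, at least polylogarithmic, degrees on which a random
walk mixes rapidly and seldom returns early. The answer depends on a single
determinant. For a large class of dense digraphs, including all regular
tournaments, we obtain the asymptotic number of bi-eulerian embeddings, and show
that all euler circuits lie in asymptotically equally many of them. For graphs
we obtain the asymptotic genus distribution. In particular, a random embedding
of $K_n$ has on average $2\ln n+\gamma-\frac32+o(1)$ faces, which proves a 1996
conjecture of Mauk and Stahl. When parity permits, it has a single face with
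probability $(2e^{3/2}+o(1))/n^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two basic questions about the embeddings of a graph are which genera occur, and
how many embeddings there are of each genus. A great deal is known about the
first question, especially for maximum genus. Much less is known about the
second. Even for complete graphs, neither the number of maximum genus embeddings
nor the average number of faces seems to have been determined asymptotically.

We treat the second question in a setting that covers graphs and digraphs
together. Let $D$ be an eulerian digraph with $m$ arcs and outdegrees $d_v$, and
let $\cC$ be a decomposition of $D$ into directed circuits. There are
$\prod_v(d_v-1)!$ oriented embeddings of $D$ in which the circuits of $\cC$ bound
clockwise faces, called \emph{profaces}. The remaining faces, called
\emph{antifaces}, are also bounded by directed circuits. If $\cC$ consists of an
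euler circuit and there is only one antiface, the embedding is
\emph{bi-eulerian}. If $D$ arises from a graph $G$ by replacing each edge with a
directed digon, and $\cC$ consists of these digons, then we recover all oriented
embeddings of $G$.

Our main result, Theorem~\ref{main}, says that under a mixing hypothesis the
fraction of these embeddings with exactly $k$ antifaces is
$(2+o(1))\pi_\lambda(k)$, where
\begin{equation}\label{pi}
 \pi_\lambda(k)=\frac{e^{-\lambda}\lambda^{k-1}}
 {(k-1)!\;\Gamma\bigl(1+\frac{k-1}{\lambda}\bigr)} .
\end{equation}
This holds uniformly for all $k=O(\lambda)$ of the parity required by Euler's
formula, including $k=1$. The average number of antifaces is
$\lambda+\gamma+o(1)$, where $\gamma$ is Euler's constant. The parameter is
given by $e^{-\lambda}=m^{-1}\prod_{\beta\ne1}(1-\beta)$, where $\beta$ runs over
the eigenvalues of the random walk on arcs that never follows $\cC$. For a graph
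this is the nonbacktracking walk. The hypothesis holds for complete graphs, for
$K_{n,n}$, for all graphs of minimum degree at least $(\frac12+\varepsilon)n$,
for random graphs down to polylogarithmic degree, and for every regular
tournament with every choice of $\cC$.

Two lines of earlier work lead to this problem. The first concerns embeddings
with euler circuit faces. It begins with Edmonds \cite{Edm}, and with the work of
Bonnington, Conder, Morton and McKenna \cite{BCMM} on tournaments. Our starting
point is the following.

\begin{theorem}[Ellingham and Ellis-Monaghan \cite{EE1,EE2}]\label{existence}
Let $D$ be an $n$-vertex eulerian digraph. If all vertices have total degree $2$
mod $4$, then every directed euler circuit bounds a face of some bi-eulerian
embedding. If all vertices have at least $(4n+2)/5$ neighbors, then every
directed circuit decomposition can be completed using at most two antifaces.
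\end{theorem}

Chen \cite{Chen} has recently expressed the maximum directed genus in terms of
pairs of euler circuits. These are existence results. Embeddings have been
counted for special families of digraphs, for example in \cite{CF,CGH}. We show
in Corollary~\ref{bieul} that a dense, rapidly mixing digraph without digons has,
when parity permits, $(2+o(1))\,\mathrm{ec}(D)^2/\prod_v d_v$ bi-eulerian
embeddings, where $\mathrm{ec}(D)$ is its number of directed euler circuits.

The second line concerns genus distributions of graphs. Stahl \cite{Sta} showed
that for bouquets the number of faces approximately follows the Stirling numbers
of the first kind, whose asymptotic form is \eqref{pi} (see \cite{Hw}). Gamburd
\cite{Gam} and Chmutov and Pittel \cite{CP} proved related results for surfaces
glued at random from polygons. These models are invariant under a full symmetric
group, whereas the embeddings of a fixed simple graph are not. For complete
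graphs the expected answer is the following.

\begin{conjecture}[Mauk and Stahl \cite{MS}]\label{MSconj}
The average number of faces of an oriented embedding of $K_n$ is at most
$2\ln n+O(1)$.
\end{conjecture}

The best previous bounds that we know of are as follows.

\begin{theorem}[Campion Loth, Halasz, Masa\v{r}\'{\i}k, Mohar and \v{S}\'amal
\cite{CHMMS}]
The average number of faces of an oriented embedding of $K_n$ lies between
$\frac12\ln n-2$ and $3.65\ln n+o(1)$. For the random graph $G(n,p)$ it is at most
$\ln^2n+1/p$.
\end{theorem}

We prove Conjecture~\ref{MSconj} and find the constant term. We also show that
for almost every $G(n,p)$ with $np\ge(\ln n)^{200}$ the average is
$(1+o(1))\ln(n^2p)$.

As in \cite{CHMMS}, we reveal a random embedding one vertex at a time. The chance
of closing an antiface at a vertex is governed by how many of the trails already
revealed both start and end there. Antifaces are few, but such returning trails
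are numerous. The main step of the proof shows that their number is concentrated,
with a failure probability far smaller than the probability of having a single
antiface. This is what lets us reach the maximum genus. We cannot trace all the
trails, since that would use up the digraph, so we trace a small random sample of
them and show that it represents the whole.

Section~\ref{sec:term} gives terminology. In Section~\ref{sec:trace} we compare
an antiface with a random walk, and in Section~\ref{sec:returns} we prove the
concentration results. Section~\ref{sec:close} converts these into information
about antifaces, using two known tools: Poisson approximation through conditional
probabilities, in the spirit of Freedman \cite{Fr}, and hook characters, as in
Stanley \cite{Stan}. The main theorem is proved in Section~\ref{sec:main} and
applied in Section~\ref{sec:cons}.

\section{Terminology}\label{sec:term}

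\subsection{Directed embeddings and corners}

Our digraphs have no loops and no two arcs with the same tail and head, but they
may have directed digons. Throughout, $D$ is a connected eulerian digraph with $n$
vertices and $m$ arcs. We write $d_v$ for the outdegree of $v$, $d$ for the
minimum outdegree, and $d(Z)=\sum_{v\in Z}d_v$.

Let $\cC$ be a directed circuit decomposition of $D$, and let $\sigma(e)$ be the
arc following $e$ in its circuit. The pairs $(e,\sigma(e))$ with $e$ entering $v$
are the \emph{transitions} at $v$. An oriented embedding with profaces $\cC$ is
specified by a cyclic order of the transitions at each vertex
(see \cite{EE1,EE2}). If $(e,\sigma(e))$ is followed by $(g,\sigma(g))$ in this
order, we put $\varphi(e)=\sigma(g)$ and call $(e,\varphi(e))$ a \emph{corner}.
The antifaces are the cycles of the permutation $\varphi$. Embeddings are counted
as rotation systems, not up to isomorphism.

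We choose the cyclic orders uniformly and independently, and let $F$ be the number
of antifaces. By Euler's formula, $F\equiv n+m+|\cC|\pmod 2$. We reveal
$\varphi$ one corner at a time, using the following.

\begin{observation}\label{strings}
The corners revealed at $v$ link its transitions into some number $r$ of
\emph{strings}, each with one \emph{free} incoming arc and one free outgoing arc.
Given everything revealed so far, the strings lie in a uniformly random cyclic
order. So if $r\ge2$ and $e$ is a free incoming arc, then $\varphi(e)$ is uniform
on the $r-1$ free outgoing arcs of the other strings. None of these is
$\sigma(e)$.
\end{observation}

A simple graph $G$ is represented by the digraph having a digon in place of each
edge, with $\cC$ the set of these digons. The transitions at $v$ then correspond
to the edges at $v$, and $F$ is the number of faces of a uniformly random oriented
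embedding of $G$.

\subsection{Random walks and mixing}

Let $P$ be the transition matrix of the simple random walk on the vertices of $D$,
and let $h$ be its period. The \emph{avoiding walk} is the Markov chain on arcs
with $B(e,g)=1/(d_v-1)$ if $e$ enters $v$, $g$ leaves $v$ and $g\ne\sigma(e)$, and
$B(e,g)=0$ otherwise. The matrix $B$ is doubly stochastic. Let $\rho_\ell(e)$ be
the probability that the $\ell$th arc of the avoiding walk with first arc $e$
enters the tail of $e$.

\begin{definition}\label{mixing}
Put $x=d^{1/60}$. The pair $(D,\cC)$ is \emph{$K$-mixing} if there is a positive
integer $T\le x$ such that
\begin{enumerate}[(M1), nosep]
\item $d_v\le Kd$ for all $v$, $h\le K$, and $\ln m\le x$;
\item $P^T(u,v)\le\frac54\,h\,d_v/m$ for all vertices $u,v$;
\item $\sum_e\rho_\ell(e)\le xd$ for all $\ell\le T$.
\end{enumerate}
For such a pair we define
\[
 \lambda=\ln m+\sum_{\ell\ge1}\frac{\tr B^\ell-1}{\ell}.
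\]
\end{definition}

Summing the series eigenvalue by eigenvalue gives the product formula for
$e^{-\lambda}$ stated in Section~\ref{sec:intro}. We have made no attempt to
optimize the exponent $1/60$.

Until the end of Section~\ref{sec:main}, $K$ and $R\ge2$ are fixed, $(D,\cC)$ is
$K$-mixing, and $d\to\infty$. Implied constants depend only on $K$ and $R$. We set
\[
 t=\lceil x^3\rceil,\qquad \theta=x^{-9},\qquad L=\lceil x^{11}\rceil .
\]
An event holds \emph{with overwhelming probability} if it fails with probability
$e^{-\Omega(x^2)}$. By (M1), this property is preserved when we intersect
$m^{O(1)}$ events.

The arcs fall into $h$ cyclic classes, each of size $m/h$. Let $\Pi_\ell(e,g)$ be
$h/m$ if the class of $g$ is $\ell$ steps after that of $e$, and $0$ otherwise.

\begin{lemma}\label{walk}
\begin{enumerate}[(a), nosep]
\item All entries of $B^\ell-\Pi_\ell$ have absolute value at most
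$2^{-\lfloor\ell/(T+1)\rfloor}$, which is at most $m^{-3}$ for $\ell\ge t$.
\item We have $\sum_e\rho_\ell(e)\le xd$ for all $\ell\le L$, and
$\tr B^\ell\le2x$ for all $\ell$.
\item The partial sums of $\sum_\ell(\tr B^\ell-1)$ are $O(x^4)$. The series
defining $\lambda$ converges, and $\ln m-3\ln x-O(1)\le\lambda=O(x\ln x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each step of the avoiding walk is at most $d/(d-1)$ times as likely as the same
step of the simple walk. So (M2) gives $B^{T+1}\le\frac43\Pi_{T+1}$ entrywise, and
each row of $B^{T+1}-\Pi_{T+1}$ has absolute sum at most $\frac12$. Since
$B\Pi_\ell=\Pi_\ell B=\Pi_{\ell+1}$, taking powers proves (a).

For $T<\ell\le L$ the same comparison gives $\rho_\ell(e)=O(d/m)$, and for all
$\ell>T$ we have $\tr B^\ell=O(1)$. For $\ell\le T$ use (M3) and
$\tr B^\ell\le\sum_e\rho_\ell(e)/(d-1)$. This proves (b). Finally,
$\tr\Pi_\ell$ is $h$ if $h\mid\ell$ and $0$ otherwise, so (c) follows from (b) for
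$\ell\le t$ and from (a) for $\ell>t$.
\end{proof}

\subsection{Concentration inequalities}

We use the standard Chernoff bounds for adapted sequences (see \cite{Fr}).

\begin{lemma}\label{chernoff}
Let $\xi_1,\xi_2,\dots$ be a finite sequence of random variables in $[0,1]$,
revealed in turn, and let $a_i\ge0$ be determined before $\xi_i$ is revealed.
\begin{enumerate}[(a), nosep]
\item If the conditional mean of each $\xi_i$ is at most $a_i$, then
$\Prb(\sum\xi_i\ge2\sum a_i+u)\le e^{-u}$.
\item Suppose that $\sum a_i\le M$ always. If the conditional means are at most
$a_i$, then $\Prb(\sum(\xi_i-a_i)\ge u)\le e^{-u^2/(2M+2u)}$. If they are at least
$a_i$, the same bound holds for $\Prb(\sum(\xi_i-a_i)\le-u)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[McDiarmid \cite{McD}]\label{mcd}
Let $H\ge0$ be a function of independent uniformly random permutations. Suppose
that swapping two entries of one permutation changes $H$ by at most $c$, and that
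whenever $H=a$ there are at most $ra$ entries whose values force $H\ge a$. If $M$
is a median of $H$, then
\[
 \Prb(|H-M|\ge u)\le4\exp\Bigl(-\frac{u^2}{16rc^2(M+u)}\Bigr).
\]
\end{theorem}

\section{Tracing an antiface}\label{sec:trace}

To \emph{trace} from an arc $e$ is to reveal $\varphi(e),\varphi^2(e),\dots$, one
arc in each \emph{step}. In this section the only revealed corners are those found
by the current trace and by earlier traces. An arc is \emph{used} if it belongs to
one of these traces, and the \emph{load} is the largest number of used arcs
incident with one vertex. A trace stops if it selects a used arc, which can only
be the first arc of a trace. By Observation~\ref{strings}, while the load is at
most $2L$,
\begin{equation}\label{upper}
 \text{a step from $e$ selects $g$ with probability at most }
 \bigl(1+O(L/d)\bigr)B(e,g).
\end{equation}

A nonempty vertex set $Z$ is \emph{sparse} if every vertex has at most
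$2K\theta d$ inneighbors and at most $2K\theta d$ outneighbors in $Z$. Then
$d(Z)\le2K\theta m$. Given $Z$, a trace \emph{arrives} when it first selects an
unused arc with head in $Z$.

In the next two lemmas $Z$ is sparse, the load is at most $L$, and we continue a
trace from an arc $g_0$ for which $\varphi(g_0)$ has not been revealed.
Probabilities are conditional on everything revealed so far.

\begin{lemma}\label{arrival}
Let $w\in Z$. The probability that the trace arrives at step $5t$, and does so at
$w$, is $(1+O(x^{-3}))\,h\,d_w/m$ if the class of the arcs entering $w$ is $5t$
steps after that of $g_0$, and is $0$ otherwise. The probability of arriving at
step $5t$ along a specified arc is $O(1/m)$.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{upper} and Lemma~\ref{walk}(a). For the lower
bound, consider the avoiding walks $g_0g_1\dots g_{5t}$ ending at $w$, weighted by
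their probabilities under $B$. Their total weight is $(1+O(1/m))hd_w/m$. Let $w_i$
be the head of $g_i$. We discard a walk if one of the following occurs.
\begin{enumerate}[(1), nosep]
\item Some $g_i$ with $i\ge1$ is already used.
\item Some $g_{i-1},g_i$ are the two free arcs of an existing string.
\item Some $w_i$ with $1\le i<5t$ lies in $Z$.
\item $w_i=w_j$ for some $0\le i<j<5t$.
\end{enumerate}
By Observation~\ref{strings}, the trace follows each remaining walk with
probability at least its weight.

Fix one of these events, with its index $i$ or its indices $i,j$. Divide the steps
into five blocks of length $t$, and choose a block containing none of the steps
$i,i+1,j,j+1$. Every entry of $B^t$ is at most $2h/m$. So the weight of the event
is at most $2hd_w/m$ times its probability in the following experiment. The part
before the block is generated forwards from $g_0$ using $B$. Independently, the
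part after the block is generated backwards, using the transpose of $B$, from a
uniformly random arc entering $w$.

Each random choice in this experiment selects a given arc, or a given new vertex,
with probability at most $1/(d-1)$. Hence the events (1)--(4) have probabilities
$O(L/d)$, $O(1/d)$, $O(\theta)$ and $O(1/d)$ respectively. For (4) we consider
whichever of $w_i,w_j$ is generated later. The discarded fraction of the weight is
therefore $O(tL/d+t\theta+t^2/d)=O(x^{-3})$.
\end{proof}

We now run the trace until it arrives or stops, except that we \emph{give up} if
it has not arrived within $5t-1$ steps after the load first exceeds $L$. An
arrival is \emph{early} if it takes fewer than $5t$ steps, and \emph{late}
otherwise.

\begin{lemma}\label{exit}
An early arrival has probability $O(x^{-3})$. If $p$ is the probability of a late
arrival, then a late arrival at $w\in Z$ has probability
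\[
 \bigl(p+O(x^{-3})\bigr)\,d_w/d(Z).
\]
A late arrival along a specified arc has probability $O(1/d(Z))$.
\end{lemma}

\begin{proof}
Each step enters $Z$ with probability $O(\theta)$, which gives the first
statement. Let $u_i$ be the probability that after $i$ steps the trace has neither
arrived nor stopped, and the load is still at most $L$. Put $U=\sum_{i\ge0}u_i$.
Since $1=u_0\ge u_1\ge\cdots$, the sum of the $u_i$ over a residue class mod $h$
is $U/h+O(1)$. Applying Lemma~\ref{arrival} after $i$ steps and summing over $i$,
we find that a late arrival at $w$ has probability
\[
 \bigl(1+O(x^{-3})\bigr)\bigl(U+O(1)\bigr)\,d_w/m .
\]
Sum over $w$ and use $d(Z)/m=O(\theta)$ to get $Ud(Z)/m=p+O(x^{-3})$. This proves
the second statement. In the same way, a specified arc has probability
$O(U/m)=O(1/d(Z))$.
\end{proof}

\section{Counting returning trails}\label{sec:returns}

\subsection{Ordering the vertices}

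Put $\kappa_e=\sum_{\ell\le5t}\rho_\ell(e)$. We call a vertex set $S$ \emph{good}
if
\begin{enumerate}[(S1), nosep]
\item $S$ is sparse, and every vertex has at least $\theta d/2$ outneighbors in
$S$;
\item $|d(S)-\theta m|\le\theta m/x$;
\item the sum of $\kappa_e$ over the arcs with tail in $S$ is at most $d/x^3$.
\end{enumerate}

\begin{observation}\label{good}
If each vertex is put in $S$ independently with probability $\theta$, then $S$ is
good with probability $1-O(x^{-2})$. Indeed, (S1) and (S2) follow from Chernoff's
bound. By Lemma~\ref{walk}(b) the sum in (S3) has mean $O(d/x^5)$, so Markov's
inequality applies.
\end{observation}

Fix a good set $S$, and number the vertices $v_1,\dots,v_n$ so that
$S=\{v_1,\dots,v_s\}$. Write $S_j=\{v_1,\dots,v_j\}$ and $d_j=d_{v_j}$. We divide
$\{1,\dots,s\}$ into $O(x)$ \emph{blocks} $J_k=\{j\le s:2^{k-1}<j\le2^k\}$, for
$k\ge0$.

A \emph{segment} is a sequence of distinct arcs $e,\varphi(e),\varphi^2(e),\dots$,
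and it \emph{visits} the heads of its arcs. For an arc $e$ leaving $v_j$, let $W_e$
be the segment that starts with $e$ and ends at its first visit to $S_j$. We say
that $e$ \emph{returns} if $W_e$ ends at $v_j$. The return is \emph{degenerate} if
the last arc of $W_e$ is $\sigma^{-1}(e)$. Let $b_j$ be the number of arcs leaving
$v_j$ that return, and let $f_j$ be the number of these returns that are
degenerate.

\begin{lemma}\label{tame}
With overwhelming probability the following hold.
\begin{enumerate}[(a), nosep]
\item A segment that does not visit $v_1$ visits no vertex more than $x^2$ times.
\item For each block $J$, every arc lies on at most $x^2+1$ of the segments $W_e$
whose first arc leaves a vertex $v_j$ with $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be sparse, and let $Z'\subset Z$ satisfy $|Z'|\ge|Z|/2$. Trace from a
fixed arc. Consider a visit to $Z\setminus Z'$ at which the load is at most $L$.
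By Lemma~\ref{exit}, the probability that the next arrival in $Z$ occurs and is
again outside $Z'$ is at most $K/(K+1)+O(x^{-3})$. So the probability of making
more than $x^2$ visits to $Z\setminus Z'$ before visiting $Z'$, with the load at
most $L$ throughout, is $e^{-\Omega(x^2)}$.

Take $Z=\{u,v_1\}$ and $Z'=\{v_1\}$, for each $u\ne v_1$. Until some vertex has
been visited more than $x^2$ times the load is $O(x^2)$, so this proves (a). It
also shows that the proviso on the load can be dropped whenever $v_1\in Z'$.

For $J_0=\{1\}$ the segments in (b) are disjoint. For $k\ge1$ take
$Z'=S_{2^{k-1}}$ and $Z=S_{\min(2^k,s)}$. Among the segments in (b) that contain a
given arc, choose one that starts farthest before that arc. It contains the first
arcs of all the others, and does not visit $Z'$ before its end. So there are at
most $x^2$ others.
\end{proof}

\subsection{Vertices outside $S$}

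\begin{lemma}\label{outside}
There is a number $\mu_0$ with $0\le\mu_0=O(x^{12})$ such that, with overwhelming
probability,
\begin{enumerate}[(a), nosep]
\item every segment with $L$ arcs visits $S$;
\item $b_j\le x^{14}$ for all $j>s$;
\item $\sum_{j>s}(b_j-f_j)/(d_j-1)=\mu_0+O(1/x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each of the first $L$ steps of a trace, at least $\theta d/2-L-1$ of the
available arcs enter $S$. So each step enters $S$ with probability
$\Omega(\theta)$, and $\theta L\ge x^2$.

(b) Divide the arcs leaving $v_j$ into $O(L)$ groups of size at most $d/(4L)$. For
one group, trace the disjoint segments $W_e$, cutting each off after $L$ arcs.
This takes at most $d/4$ steps, and each step enters $v_j$ with probability at
most $2/d$. By Lemma~\ref{chernoff}(a), with overwhelming probability we see
$O(x^2)$ returns. Together with (a) this gives $b_j=O(Lx^2)\le x^{14}$.

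(c) Let $H$ be $d$ times the sum in (c), but counting only returns that have at
most $L$ arcs. Encode the cyclic order at each vertex $v$ by a uniformly random
bijection from its transitions to $\mathbb{Z}_{d_v}$. A swap changes at most four
corners, and each corner lies on at most $L$ segments $W_e$ with at most $L$ arcs.
So a swap changes $H$ by $O(L)$. Each return counted contributes at least $1/K$ to
$H$ and is forced by at most $2L$ entries. By \eqref{upper} and
Lemma~\ref{walk}(b) we have $\E H=O(Lxd)$, so $H$ has a median $M=O(x^{12}d)$.
Theorem~\ref{mcd} gives
\[
 \Prb(|H-M|\ge d/x)\le4\exp\bigl(-\Omega(d/x^{47})\bigr).
\]
Take $\mu_0=M/d$, and use (a) to remove the restriction on length.
\end{proof}

\subsection{Vertices in $S$}

For $j\le s$ the segments $W_e$ can be very long, and Theorem~\ref{mcd} is of no
use. We use sampling instead. Put $p_j=d_j/d(S_j)$.

\begin{lemma}\label{inside}
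Let $J$ be a block and fix numbers $c_j\in[0,1]$ for $j\in J$. With overwhelming
probability,
\[
 \Bigl|\sum_{j\in J}c_j(b_j-p_jd_j)\Bigr|\le\frac d{x^2}
 \qquad\text{and}\qquad
 \sum_{j\in J}f_j\le\frac d{x^2}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of arcs leaving the vertices $v_j$ with $j\in J$, and suppose
that $e$ leaves $v_j$. For the first inequality, let $I_e$ indicate that $e$
returns, and put $c_e=c_j$ and $p_e=p_j$. For the second, let $I_e$ indicate a
degenerate return, and put $c_e=1$ and $p_e=0$. In both cases let
\[
 N=\sum_{e\in E}c_eI_e,\qquad \nu=\sum_{e\in E}c_ep_e,\qquad
 \eta_e=\kappa_e+p_j\bigl(x^{-3}+\mathbf{1}[\text{$e$ has its head in $S$}]\bigr).
\]
We have $\sum_{j\in J}p_jd_j=O(d)$. Hence $\nu=O(d)$, and
$\sum_{e\in E}\eta_e=O(d/x^3)$ by (S1) and (S3). We must show that
$|N-\nu|\le d/x^2$.

Independently of $\varphi$, form $E'\subseteq E$ by taking each arc with
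probability $\alpha=x^8/d$. Call $E'$ \emph{typical} if
$\sum_{E'}p_e=O(x^8)$ and $\sum_{E'}\eta_e=O(x^5)$. By Markov's inequality we can
choose the constants so that $E'$ is typical with probability at least $0.9$.

Go through the arcs of $E'$ in increasing order of $j$. Skip $e$ if it is already
used, and otherwise trace $W_e$. Abandon the process if a trace leaves the load
above $L$. A trace never selects a used arc, because the first arcs of this trace
and all earlier ones have their tails in $S_j$. Let $\Sigma$ be the sum of
$c_e(I_e-p_e)$ over the arcs of $E'$ that are not skipped. We estimate $\Sigma$ in
two ways.

\emph{First fix a typical $E'$ and let $\varphi$ be random.} Consider the trace
from $e$, conditional on the earlier traces. Apply Lemma~\ref{exit} with $Z=S_j$,
and use \eqref{upper} for early returns. The probability of finding that $I_e=1$
is at most $p_e+O(\eta_e)$. The probability of either finding that $I_e=1$ or
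giving up is at least $p_e-O(\eta_e)$. To see the latter when $p_e=p_j$, let
$\omega$ be the probability of giving up; then the probability in question is at
least $(1-\omega-O(x^{-3}))p_j+\omega$. If the head of $e$ is in $S_j$ then
$I_e=0$, and both bounds hold by the definition of $\eta_e$. Now apply
Lemma~\ref{chernoff}(b) to these two sequences of indicators, weighted by $c_e$,
with $M=O(x^8)$ and $u=x^5$. With overwhelming probability,
\begin{equation}\label{samplesmall}
 \text{either the process is abandoned, or } |\Sigma|=O(x^5).
\end{equation}

\emph{Now fix $\varphi$ and let $E'$ be random.} Suppose that $\varphi$ satisfies
Lemma~\ref{tame} and that $|N-\nu|>d/x^2$. Each $W_e$ has $O(x^2)$ arcs at a given
vertex, and the total of these numbers over $e\in E$ is $O(x^2d)$. So the total
over $e\in E'$ has mean $O(x^{10})$. By Chernoff's bound and a union bound over the
vertices, the process is abandoned with probability $o(1)$.

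The sum of $c_e(I_e-p_e)$ over $E'$ has mean $\alpha(N-\nu)$ and variance at most
$\alpha(N+\nu)$. By Lemma~\ref{tame}(b), a given arc is chosen and then skipped
with probability $O(\alpha^2x^2)$. By the inequalities of Chebyshev and Markov,
with probability at least $0.9$ the process is not abandoned and
\[
 \Sigma=\alpha(N-\nu)+O\Bigl(\sqrt{\alpha(N+\nu)}+\alpha^2x^2(N+\nu)\Bigr).
\]
Here $\alpha|N-\nu|>x^6$ and $\alpha(N+\nu)\le\alpha|N-\nu|+O(x^8)$, so this
implies $|\Sigma|\ge x^6/2$.

Thus for every such $\varphi$ there is probability at least $\frac12$ that $E'$ is
typical and \eqref{samplesmall} fails. By the first estimate, these $\varphi$ have
total probability $e^{-\Omega(x^2)}$.
\end{proof}

\section{Closing the antifaces}\label{sec:close}

Write $F=Y+X$, where $Y$ counts the antifaces that avoid $v_1$, and $X$ counts
those that pass through $v_1$.

\subsection{Antifaces avoiding the last vertex}

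We reveal all corners at $v_n$, then all corners at $v_{n-1}$, and so on down to
$v_2$. While we treat $v_j$, a \emph{loop} is a revealed trail from a free outgoing
arc of $v_j$ to a free incoming arc of $v_j$. It is \emph{degenerate} if these two
arcs belong to the same string. Initially there are $b_j$ loops, of which $f_j$
are degenerate.

While a loop exists we choose one by a fixed rule, preferring degenerate loops,
and reveal the successor of its last arc. Call this a \emph{trial}. The loop
either closes into an antiface or is joined to another trail. In both cases the
number of loops drops by one, so there are exactly $b_j$ trials at $v_j$. After
them every free outgoing arc leads to $S_{j-1}$, and we reveal the remaining
corners at $v_j$ in any order. Thus the trials at $v_j$ close exactly those
antifaces that contain $v_j$ and avoid $S_{j-1}$.

The \emph{hazard} of a trial is the conditional probability that it closes an
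antiface. When there are $r\ge2$ strings, the hazard is $0$ for a degenerate loop
and $1/(r-1)$ for any other loop. Let $A_0$ be the sum of the hazards at the
vertices outside $S$, and let $A_1$ be the sum at $v_2,\dots,v_s$. Then $\E A_0$
and $\E A_1$ are the expected numbers of antifaces closed in these two stages.

\begin{lemma}\label{hazard}
With overwhelming probability all hazards are $O(1/d)$, and
\[
 A_0=\mu_0+O(1/x),\qquad A_1=\ln\bigl(d(S)/d_1\bigr)+O(1/x).
\]
\end{lemma}

\begin{proof}
Put $\beta_j=b_j/d_j$. By Lemma~\ref{inside}, with overwhelming probability
$|\beta_j-p_j|\le x^{-2}$ for every $j\le s$, and also
$\sum_{j\le s}(\beta_j+p_j)=O(x)$ and $\sum_{j\le s}f_j=O(d/x)$. For $j\ge2$ we
have $p_j\le K/(K+1)$. Together with Lemma~\ref{outside}(b), this shows that all
hazards are $O(1/d)$.

We next count the trials on degenerate loops. Such a trial reduces the number of
degenerate loops by exactly one. A trial on any other loop creates one new string
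and at most one new trail. It can create a degenerate loop only if the new trail
ends in the string where it starts, or an existing loop joins the two ends of the
new string. Each of these happens for at most one choice of successor. So the
trial creates at most two degenerate loops, and creates any at all with
probability at most twice its hazard.

The number of degenerate trials at $v_j$ is therefore $f_j+f_j'$, where $f'_j\ge0$
counts the degenerate loops created there. By Lemma~\ref{outside} and the first
paragraph, $A_0+A_1=O(x^{12})$. Hence $\sum_jf'_j=O(x^{12})$ with overwhelming
probability, by Lemma~\ref{chernoff}(a).

For $j>s$ each nonzero hazard is $(1+O(x^{14}/d))/(d_j-1)$. So the estimate for
$A_0$ follows from Lemma~\ref{outside}(c). For $2\le j\le s$ the hazards at $v_j$
sum to
\[
 \sum_{i=1}^{b_j}\frac1{d_j-i}+O\Bigl(\frac{f_j+f_j'}d\Bigr)
 =-\ln(1-\beta_j)+O\Bigl(\frac{\beta_j+f_j+f'_j}d\Bigr),
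\]
and these error terms add up to $O(1/x)$. Moreover
\[
 -\ln(1-\beta_j)=-\ln(1-p_j)+\frac{\beta_j-p_j}{1-p_j}
 +O\bigl(x^{-2}(\beta_j+p_j)\bigr).
\]
By Lemma~\ref{inside} the middle terms add up to $O(x^{-2})$ on each block, and so
to $O(1/x)$ in all. The last terms also add up to $O(1/x)$. Since
$1-p_j=d(S_{j-1})/d(S_j)$, the first terms telescope to $\ln(d(S)/d_1)$.
\end{proof}

Put $\mu=\mu_0+\ln(d(S)/d_1)$, and note that $\mu\ge1$. Since $A_0+A_1\le m$
always, Lemma~\ref{hazard} gives
\begin{equation}\label{means}
 \E Y=\mu+O(1/x),\qquad \E A_1=\ln\bigl(d(S)/d_1\bigr)+O(1/x).
\end{equation}

\begin{lemma}\label{poisson}
For $0\le i\le x^2$,
\[
 \Prb(Y=i)=\frac{e^{-\mu}\mu^i}{i!}\,
 \exp\Bigl(O\Bigl(\frac{1+i/\mu}x\Bigr)\Bigr)+O\bigl(e^{-\Omega(x^2)}\bigr).
\]
\end{lemma}

\begin{proof}
We drive the trials by a Poisson process of rate $1$, with counting function
$\mathcal N$. For a trial with hazard $p$, run the clock for time $-\ln(1-p)$ or
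until the next point of the process, whichever comes first. The trial closes an
antiface exactly when a point is met. If none is met, we choose the successor from
its correct conditional distribution. This gives $\varphi$ the right distribution,
and $Y=\mathcal N(\Theta)$, where $\Theta$ is the total time used.

Assume the conclusion of Lemma~\ref{hazard}. There is $\varepsilon=O(1/x)$ such
that $\Theta\le\mu+\varepsilon$, and such that $\Theta\ge\mu-\varepsilon$ whenever
$Y\le x^2$. Therefore
\[
 \mathcal N(\mu-\varepsilon)=\mathcal N(\mu+\varepsilon)=i
 \ \Longrightarrow\ Y=i\ \Longrightarrow\
 \mathcal N(\mu-\varepsilon)\le i\le\mathcal N(\mu+\varepsilon).
\]
The first event has probability $e^{-\mu-\varepsilon}(\mu-\varepsilon)^i/i!$. The
last has probability at most
\[
 \sum_{a\le i}e^{-\mu+\varepsilon}\frac{(\mu-\varepsilon)^a}{a!}
 \frac{(2\varepsilon)^{i-a}}{(i-a)!}
 =e^{-\mu+\varepsilon}\frac{(\mu+\varepsilon)^i}{i!}. \qedhere
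\]
\end{proof}

\subsection{Antifaces through the last vertex}

Put $q=d_1$ and $Q(z)=z(z+1)\cdots(z+q-1)/q!$. The corners away from $v_1$
determine $Y$, $f_1$ and the parity of $X$. By Lemma~\ref{inside} we have
$f_1\le d/x^2$ with overwhelming probability.

\begin{lemma}\label{last}
Condition on the corners away from $v_1$, and suppose that $f_1\le d/x^2$. Then for
complex $z$ with $|z|\le R$,
\[
 \E z^X=Q(z)\pm Q(-z)+O\bigl(x^{-2}|z|\,q^{|z|-1}\bigr),
\]
where the sign is $(-1)^X$. Also $\E X=\ln q+\gamma+o(1)$.
\end{lemma}

\begin{proof}
The segments leaving $v_1$ define a permutation $\psi$ of its $q$ transitions,
with $f_1$ fixed points. Then $X$ is the number of cycles in the product of $\psi$
with a uniformly random $q$-cycle.

We use standard facts about characters of the symmetric group (see \cite{Stan}).
The function $z^{\#\mathrm{cycles}}$ equals
$\sum_\chi\frac{\chi(1)}{q!}\prod(z+c)\,\chi$, where $c$ runs over the contents of
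the diagram of the irreducible character $\chi$. On a $q$-cycle only the hook
characters $\chi_j$, of shape $(q-j,1^j)$, are nonzero, with value $(-1)^j$. Hence
\[
 \E z^X=\frac1{q!}\sum_{j=0}^{q-1}(-1)^j\chi_j(\psi)\prod_{c=-j}^{q-1-j}(z+c).
\]
Also $\sum_j\chi_j(\psi)y^j=\det(I+y\psi)/(1+y)$ and
$|\chi_j(\psi)|=|\chi_{q-1-j}(\psi)|$.

The terms $j=0$ and $j=q-1$ give $Q(z)\pm Q(-z)$. For $1\le j\le(q-1)/2$, the
terms $j$ and $q-1-j$ are
\[
 O\bigl(|z|\,q^{|z|-1}j^R\delta_j\bigr),\qquad\text{where }
 \delta_j=|\chi_j(\psi)|\Big/\binom{q-1}j .
\]
Expanding the determinant over the cycles of $\psi$ shows that for $0<y\le1$,
\[
 |\chi_j(\psi)|\le y^{-j}(1+y)^{f_1}(1+y^2)^{q/2}.
\]
If $j\le q/x^4$, take $y=x^2j/q$. Then $f_1y\le j$ and $qy^2\le j$, so
$\delta_j\le(5/x^2)^j$. If $j>q/x^4$, take $y=\sqrt{j/(q-j)}$. This gives
\[
 \delta_j=O(q)\,e^{f_1y}\,(j/q)^{j/2}.
\]
Now $f_1y\le\sqrt2\,j$ and $f_1y=o(q)$. Using the first bound for $j\le q/100$ and
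the second for $j>q/100$, we get $\delta_j=e^{-\Omega(j)}$. Therefore
$\sum_jj^R\delta_j=O(x^{-2})$, as required.

For the mean, differentiate at $z=1$. We have $Q'(1)=\ln q+\gamma+o(1)$ and
$Q'(-1)=O(q^{-2})$. By Cauchy's estimate on the circle $|z-1|=1/\ln q$, the error
term contributes $O(x^{-2}\ln q)$.
\end{proof}

\section{The distribution of the number of antifaces}\label{sec:main}

The number $\mu$ was defined using a median. We identify it by computing the mean
of $F$ in a second way.

\begin{proposition}\label{mean}
We have $\E F=\lambda+\gamma+o(1)$. For every good set $S$, we have
$\mu+\ln q=\lambda+o(1)$.
\end{proposition}

\begin{proof}
For any vertex set $S$, let $a(S)$ be the expected number of antifaces of length at
most $L$ that avoid $S$. If $S$ is good, then Lemma~\ref{outside}(a),
\eqref{means}, Lemma~\ref{last} and (S2) give
\begin{equation}\label{split}
 \E F=a(S)+\ln(\theta m)+\gamma+o(1),
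\end{equation}
uniformly in $S$. We average this over the random set of Observation~\ref{good}.

The trace $\tr B^\ell$ is the total weight of the closed avoiding walks
$e_1\dots e_\ell$, and an antiface of length $\ell$ corresponds to $\ell$ of them.
For $\ell\le L$, such a walk is an antiface with probability at most twice its
weight, by \eqref{upper}. So $a(S)=O(x\ln x)$ for every $S$, and the sets that are
not good contribute $o(1)$ to the average.

If the vertices of a closed walk are distinct, its probability of being an antiface
equals its weight, and it avoids $S$ with probability $(1-\theta)^\ell$. The other
closed walks of length $\ell$ have total weight
\begin{equation}\label{repeat}
 O(\ell^2x/d).
\end{equation}
Indeed, after a cyclic shift some arc $e_i$ with $i<\ell$ enters the tail of
$e_1$. For each $i$ this has total weight at most $xd$, by Lemma~\ref{walk}(b).
The walk must then enter that vertex again along $e_\ell$, and select $e_1$. These
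two events cost a factor of at most $(d-1)^{-2}$.

The average of $a(S)$ is therefore
\[
 \sum_{\ell\ge1}\frac{(1-\theta)^\ell\tr B^\ell}{\ell}+o(1)
 =\ln\frac1\theta+\sum_{\ell\ge1}\frac{(1-\theta)^\ell(\tr B^\ell-1)}\ell+o(1),
\]
since the terms with $\ell>L$ are negligible. The numbers
$(1-(1-\theta)^\ell)/\ell$ decrease from $\theta$ to $0$. So by partial summation
and Lemma~\ref{walk}(c), deleting the factors $(1-\theta)^\ell$ on the right
changes the sum by $O(\theta x^4)=o(1)$. With \eqref{split} this gives
$\E F=\lambda+\gamma+o(1)$.

By \eqref{means} and Lemma~\ref{last} we also have $\E F=\mu+\ln q+\gamma+o(1)$,
which proves the second statement.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Fix $K$ and $R$. Let $(D,\cC)$ be $K$-mixing, with minimum outdegree
$d\to\infty$. Let $1\le k\le R\lambda$ with $k\equiv n+m+|\cC|\pmod2$. Then the
number of oriented embeddings of $D$ with profaces $\cC$ and exactly $k$ antifaces
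is
\[
 (2+o(1))\,\frac{e^{-\lambda}\lambda^{k-1}}
 {(k-1)!\;\Gamma\bigl(1+\frac{k-1}\lambda\bigr)}\,\prod_v(d_v-1)! .
\]
The average number of antifaces, over all embeddings with profaces $\cC$, is
$\lambda+\gamma+o(1)$. Both error terms are uniform in $D$, $\cC$ and $k$.
\end{theorem}

\begin{proof}
The average is given by Proposition~\ref{mean}. We may assume that $R\ge2$. Fix a
good set $S$, and put $\lambda'=\mu+\ln q=\lambda+o(1)$. Since $m\ge d^2$,
Lemma~\ref{walk}(c) shows that $\mu\ge\lambda/3$, that $\lambda\to\infty$, and
that $k=O(x\ln x)$.

Let $a_k$ be the coefficient of $z^k$ in
\[
 e^{\mu(z-1)}Q(z)=z\,e^{\lambda'(z-1)}g(z),\qquad\text{where }
 g(z)=q^{-z}\prod_{i=1}^{q-1}\Bigl(1+\frac zi\Bigr).
\]
As $q\to\infty$, $g(z)\to1/\Gamma(1+z)$ uniformly on compact sets. So the Taylor
coefficients of $g$ satisfy $g_i=O((4R)^{-i})$. With $l=k-1$ we get
\[
 a_k=\frac{e^{-\lambda'}\lambda'^{\,l}}{l!}
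 \sum_{i\ge0}g_i\frac{l(l-1)\cdots(l-i+1)}{\lambda'^{\,i}}
 =\frac{e^{-\lambda'}\lambda'^{\,l}}{l!}
 \Bigl(g\Bigl(\frac l{\lambda'}\Bigr)+O\Bigl(\frac1\lambda\Bigr)\Bigr),
\]
because the falling product differs from $l^i$ by at most $i^2l^{i-1}$. Thus
$a_k=(1+o(1))\pi_\lambda(k)$. In particular $a_k\ge e^{-O(x\ln x)}$, so errors of
size $e^{-\Omega(x^2)}$ are negligible.

Put $\varrho=\max(k-1,1)/\lambda$. Condition on the corners away from $v_1$, and
suppose that $Y=i<k$ and $f_1\le d/x^2$. Then $k-i$ has the parity of $X$. By
Lemma~\ref{last} and Cauchy's estimate on $|z|=\varrho$, the conditional
probability that $X=k-i$ is
\[
 2[z^{k-i}]Q(z)+O\bigl(x^{-2}\varrho^{\,1-k+i}q^{\varrho-1}\bigr).
\]
We average this using Lemma~\ref{poisson}. The main terms are nonnegative and
contribute $(2+O(1/x))a_k$. By Stirling's formula, the error terms contribute
\[
 O\bigl(x^{-2}\varrho^{\,1-k}e^{(\varrho-1)\lambda}\bigr)
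 =O\bigl(x^{-2}\sqrt k\,a_k\bigr).
\]
Therefore
\begin{equation}\label{sharp}
 \Prb(F=k)=\bigl(2+O(1/x)\bigr)a_k=(2+o(1))\,\pi_\lambda(k),
\end{equation}
and we multiply by the total number of embeddings.
\end{proof}

Summing \eqref{sharp} shows that for $R>1$ the range $k\le R\lambda$ contains all
but a vanishing fraction of the embeddings.

\section{Consequences for digraphs and graphs}\label{sec:cons}

\subsection{Dense digraphs and bi-eulerian embeddings}

For dense digraphs (M3) is automatic, and $\lambda$ can be expressed in terms of
spanning trees. Let $\tau(D)$ be the number of spanning arborescences of $D$ with
a given root. By the BEST theorem this does not depend on the root, and the number
of directed euler circuits is $\mathrm{ec}(D)=\tau(D)\prod_v(d_v-1)!$.

\begin{lemma}\label{dense}
Suppose that $d\ge n^{0.99}$, that $n$ is large, and that $D$ satisfies (M1) and
(M2). Then $(D,\cC)$ is $K$-mixing for every $\cC$, and
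\[
 \lambda=\ln\frac{\prod_vd_v}{\tau(D)}-\sum\frac1{d_ud_v}+o(1).
\]
The sum is over the digons $\{uv,vu\}$ in which $\sigma$ takes at least one of the
two arcs to the other.
\end{lemma}

\begin{proof}
We have $\rho_\ell(e)\le1/(d-1)$ and $n/d=o(x)$, so (M3) holds. By the matrix-tree
theorem, the product of $1-\beta$ over the eigenvalues $\beta\ne1$ of $P$ is
$m\tau(D)/\prod_vd_v$. Hence
\[
 \ln m+\sum_{\ell\ge1}\frac{\tr P^\ell-1}\ell=\ln\frac{\prod_vd_v}{\tau(D)} .
\]
We compare $\tr P^\ell$ with $\tr B^\ell$. Both vanish for $\ell=1$. For $\ell=2$,
half their difference is the sum over digons in the statement, up to $O(n/d^2)$.

Let $3\le\ell\le t$. The closed walks that use a transition of $\cC$ contribute at
most $\ell m/d^3$ to $\tr P^\ell$. The weights of the other closed walks under $P$
and under $B$ differ by a factor $1+O(\ell/d)$, and $\tr P^\ell\le n/d$. So the
traces differ by $O(\ell n/d^2)$, and these $\ell$ contribute $O(tn/d^2)=o(1)$.

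Finally, Lemma~\ref{walk}(a) holds with the same proof for the simple walk on
arcs, so the terms with $\ell>t$ also contribute $o(1)$.
\end{proof}

\begin{corollary}\label{bieul}
Let $D$ be as in Lemma~\ref{dense}, with no digons, and put
$\lambda_0=\ln(\prod_vd_v/\tau(D))$.
\begin{enumerate}[(a), nosep]
\item Suppose that $m-n$ is even. Then every directed euler circuit is the proface
of $(2+o(1))\,\mathrm{ec}(D)/\prod_vd_v$ bi-eulerian embeddings. The total number
of oriented bi-eulerian embeddings of $D$ is
\[
 (2+o(1))\,\frac{\mathrm{ec}(D)^2}{\prod_vd_v}.
\]
\item Let $1\le k,k'\le R\lambda_0$ with $k+k'\equiv m-n\pmod2$. Among the oriented
embeddings of $D$ whose faces are all bounded by directed circuits, the fraction
with $k$ profaces and $k'$ antifaces is
$(2+o(1))\pi_{\lambda_0}(k)\pi_{\lambda_0}(k')$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{dense}, $\lambda=\lambda_0+o(1)$ for every $\cC$. Part (a) is the
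case $k=1$ of Theorem~\ref{main}.

For (b), every $\cC$ has the same number of completions, so the set of profaces is
a uniformly random decomposition. Exchanging the outgoing arcs of two transitions
at a vertex changes the parity of $|\cC|$, so each parity has probability
$\frac12$. By Theorem~\ref{main} there are $k$ antifaces with probability
$(1+o(1))\pi_{\lambda_0}(k)$. Reversing the orientation of the surface gives the
same for profaces. Now apply the theorem again, conditional on $\cC$.
\end{proof}

\begin{example}
Corollary~\ref{bieul} applies to every large regular tournament. Its adjacency
matrix $M$ satisfies $M+M^{\mathsf T}=J-I$ and commutes with $J$, so it is normal.
The eigenvalues other than $d$ have real part $-\frac12$, and their squared moduli
add up to $d(d+1)$. The nonreal ones occur in conjugate pairs, so all of them have
modulus at most $0.8d$. Thus (M2) holds with $h=1$ and $T=O(\ln n)$.
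\end{example}

\subsection{The genus distribution of a graph}

We now apply the digraph results to graphs, as explained in
Section~\ref{sec:term}. Here $\tau(G)$ is the number of spanning trees. Given
(M1), condition (M2) holds with $T=O(\ln n)$ whenever the eigenvalues of $P$ other
than $\pm1$ are bounded away from $\pm1$. This is so for $K_{n,n}$. It is also so
for graphs of minimum degree at least $(\frac12+\varepsilon)n$, since then
$P^2(u,v)\ge\varepsilon d_v/m$.

\begin{corollary}\label{graphs}
Let $G$ be a connected simple graph with minimum degree at least $n^{0.99}$ that
satisfies (M1) and (M2), and put
\[
 \lambda_G=\ln\frac{\prod_vd_v}{\tau(G)}-\sum_{uv\in E(G)}\frac1{d_ud_v}.
\]
A random oriented embedding of $G$ has on average $\lambda_G+\gamma+o(1)$ faces.
For $1\le k\le R\lambda_G$ with $k\equiv n+|E(G)|\pmod2$, it has exactly $k$ faces
with probability $(2+o(1))\pi_{\lambda_G}(k)$.
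\end{corollary}

This is immediate from Theorem~\ref{main} and Lemma~\ref{dense}. Since
$\tau(K_n)=n^{n-2}$ and $\tau(K_{n,n})=n^{2n-2}$, we have
$\lambda_{K_n}=2\ln n-\frac32+o(1)$ and $\lambda_{K_{n,n}}=2\ln n-1$. In particular
we obtain the following sharp form of Conjecture~\ref{MSconj}.

\begin{corollary}\label{complete}
The average number of faces of an oriented embedding is
$2\ln n+\gamma-\frac32+o(1)$ for $K_n$, and $2\ln n+\gamma-1+o(1)$ for $K_{n,n}$.
The number of maximum genus embeddings of $K_n$ is
\[
 (1+o(1))\,\frac{((n-2)!)^n}{n^2}\times
 \begin{cases}
 2e^{3/2} & \text{if } n\equiv1,2\pmod4,\\
 4e^{3/2}\ln n & \text{if } n\equiv0,3\pmod4.
 \end{cases}
\]
\end{corollary}

Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is
log-concave, and Mohar \cite{Moh} found counterexamples. For the graphs just
considered, the conjectured inequality holds throughout our range.

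\begin{corollary}
In Theorem~\ref{main}, suppose also that $\lambda=o(x)$, as is the case for $K_n$
and $K_{n,n}$. If $d$ is large, then
$\Prb(F=k)^2\ge\Prb(F=k-2)\,\Prb(F=k+2)$ for $3\le k\le R\lambda$.
\end{corollary}

\begin{proof}
The function $e^{\mu(z-1)}Q(z)$ is a limit of polynomials with only real roots. So
Newton's inequalities give $a_k^2\ge(1+1/k)a_{k-1}a_{k+1}$, and hence
$a_k^2\ge(1+1/k)^2a_{k-2}a_{k+2}$. The relative errors in \eqref{sharp} are
$O(1/x)=o(1/k)$.
\end{proof}

Theorem~\ref{main} also covers much sparser graphs.

\begin{corollary}
If $np\ge(\ln n)^{200}$, then with probability tending to $1$ the random graph
$G(n,p)$ is $2$-mixing, and its average number of faces is $(1+o(1))\ln(n^2p)$.
\end{corollary}

\begin{proof}
With probability tending to $1$, all degrees are $np(1+O(\ln^{-3}n))$, and all
eigenvalues of $P$ except the largest are $o(1)$ \cite{CLV}. This gives (M1), and
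(M2) with $T=O(\ln n)$. The expectations below are restricted to this event.

A nonbacktracking walk that returns to its start has repeated a vertex. If the
first repetition occurs after $i$ edges, then these edges are distinct. The
expected number of such walks of length $i$ is at most $i(np)^i$, and each has
probability at most $(d-1)^{1-i}$ given its first arc. So
$\max_{\ell\le T}\sum_e\rho_\ell(e)$ has expectation $O(T^2np)$. Since
$T^2=o(x)$, Markov's inequality gives (M3).

By Lemma~\ref{walk}(a), the terms with $\ell>\ln^3n$ contribute $o(1)$ to
$\lambda$. For smaller $\ell$, cycles contribute $O(1)$ to $\tr B^\ell$ in
expectation, and the other closed walks contribute $o(1)$ by \eqref{repeat}. Hence
$|\lambda-\ln m|$ has expectation $O(\ln\ln n)$, and the result follows from
Theorem~\ref{main}.
\end{proof}

\section{Conclusion and Future Directions}

For mixing digraphs we have counted the completions of every directed circuit
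decomposition, from the maximum genus to well beyond the typical genus. The
decomposition affects the answer only through a parity and the single number
$\lambda$. For dense digraphs without digons, only the parity matters.

Our method needs the degrees to be large compared with the mixing time, so it does
not cover hypercubes or expanders of bounded degree. We do not know whether every
family of cubic expanders of logarithmic girth has $O(\ln n)$ faces on average.
Some connectivity hypothesis is needed in Theorem~\ref{main}, since a $2$-edge cut
can rule out bi-eulerian embeddings altogether \cite{EE1}. It would be interesting
to find the correction that such cuts produce in general.

We have also not addressed numbers of faces much larger than $\lambda$. For $K_n$
there can be as many as about $n^2/3$ faces, and it is natural to ask whether the
genus distribution remains log-concave all the way to the minimum genus.

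\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, Another note on the Borel--Cantelli lemma and the strong
law, with the Poisson approximation as a by-product, \emph{Ann. Probab.} 1 (1973),
910--925.
\end{thebibliography}

\end{document}
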